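# Spatial resolution and rare resonances in electron tunneling through water

Claude

*Autonomous unpublished manuscript*

## Abstract

The lateral spread of the current in a tip–water–substrate junction is determined analytically, with the average over liquid configurations carried out in full. Three results are proved for large tip–substrate distance $d$. First, in deep tunneling through a statistically homogeneous and isotropic liquid, the fraction of the mean current that lands farther than $\rho$ from the tip axis equals $I(\sqrt{d^2+\rho^2})/I(d)$, with an error of order $d^{-1/2}$. The current–distance curve $I(d)$ therefore fixes the resolution. Second, in every deep tunneling configuration with transmission $T$, rare cavities of density $n$ raise the mean transmission to at least a constant times $n\sqrt T$. Third, for rare cavities in a uniform barrier the resonant current and its profile are obtained in closed form. When this current dominates, the apparent barrier falls by a factor of 4, while the second moment of the flux grows only by a factor of 3/2.

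## 1. Introduction

A scanning tunneling microscope (STM) can resolve atoms under water, although each electron must cross a disordered medium that scatters it strongly. The liquid is far from inert: measured barriers are much lower than in vacuum [1,2], and intermediate states in the water have been proposed as the cause [3]. Simulations have shown that transmission depends on the three-dimensional water structure [4] and that transient cavities support resonances [5].

Galperin, Nitzan and Benjamin [6] simulated a junction with an atomic tip and obtained currents of the observed order of magnitude. They also computed the second moment $M_2$ of the flux on the substrate. From ten water configurations they concluded that the loss of resolution is small in deep tunneling and can be substantial near resonances. They left open the quantitative effect of water and of its resonances on the resolution, and the role of rare structural fluctuations. Both questions are hard to approach by sampling, because the mean current may be carried by configurations that a small sample does not contain.

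Existing theory covers neighboring problems. In vacuum the squared resolution is proportional to $d/\kappa$, where $\kappa$ is the decay constant of the wavefunction [7,8]. For Poisson potentials, the decay rates of the Green's function and of its mean are known to exist [9], and rotational invariance has been used to bound the exponent of lateral wandering in typical configurations [10,11]. On lattices with independent site energies, the mean *amplitude* is known to spread diffusively [12]. These results do not give the profile of the mean *current*, which is quadratic in the amplitude. For planar junctions, resonant tunneling through randomly placed levels is well understood, including the halving of the decay exponent by levels at mid-barrier [13–15].

The present paper treats the questions left open in Ref. 6. Theorem 1 gives the radial distribution of the mean current in deep tunneling, with no expansion in the disorder and no assumption on the range of its correlations. Theorem 2 extends the square-root enhancement of Refs. 13–15, as a lower bound, to an arbitrary disordered background. Theorem 3 gives the profile of the resonant current. To our knowledge these results are new.

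Section 2 describes the model and the basic estimates. Section 3 contains the results and their proofs, and Section 4 discusses their scope.

## 2. Model and analytical method

We set $\hbar^2/2m=1$ and measure energies from that of the tunneling electron. The tip apex is at the origin, the substrate surface is the plane $z=d$, and points are written $x=(\boldsymbol\rho,z)$. As in Ref. 6, a single electron crosses a static water configuration. The electrodes are represented by absorbing potentials [16]:

$$H=h+W_L+W_R,\qquad h=-\nabla^2+U,\qquad W_{L,R}=V_{L,R}-i\varepsilon_{L,R}. \tag{1}$$

Here $U$ is the potential in the bulk liquid. The real terms $V_L$ and $V_R$ contain every change made by the tip and the substrate, respectively: the metal band, the exclusion and ordering of water, and the image and bias potentials. They may depend on the water configuration. The functions $\varepsilon_{L,R}\ge0$ are not random, and $\varepsilon=\varepsilon_L+\varepsilon_R$. All potentials are bounded by a constant $K$. We make three assumptions.

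**(A) Liquid.** The probability distribution of the bulk configurations is invariant under translations and rotations.

**(B) Electrodes.** $W_R$ vanishes outside $R=\{z\ge d-a\}$. $W_L$ vanishes outside a nonempty set $L$ contained in the cone $\{y:\ y_z\le a-4b|y|\}$. Here $a>0$ and $0<b<1/4$ are arbitrary, so pyramidal tips are included. Every point of $L$ lies within distance $K$ of a ball of radius $1/K$ on which $\varepsilon_L\ge1/K$, and likewise for $R$.

Each $W$ is determined by the water configuration and the placement of its own electrode, and moves with them under a common rigid motion. The substrate is flat: its placement is specified by its half-space, and $\varepsilon_R$ depends only on depth. Rotating an electrode by an angle $\theta$ about a point $x_0$, at fixed bulk configuration, changes its $W(x)$ by at most $K\theta(1+|x-x_0|)$.

**(C) Deep tunneling.** Call $V+\lambda\varepsilon$ the real version of an electrode $V-i\varepsilon$. There are constants $\lambda,\kappa_0,\Delta>0$ such that, in every configuration, $h\ge\kappa_0^2$, and $h$ plus the real version of either or both electrodes is at least $\Delta$.

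Assumption (C) says that the electron lies below all levels of the liquid and of the interfaces, once the metal band has been lifted out of the way. The potential may still be locally attractive. Assumption (B) confines the image and bias potentials to layers of fixed thickness, as when the bias drops across electrical double layers.

With $G=H^{-1}$, the all-to-all transmission is the squared Hilbert–Schmidt norm [16]

$$T=\|t\|_{\rm HS}^2,\qquad t=2\sqrt{\varepsilon_R}\,G\sqrt{\varepsilon_L}. \tag{2}$$

An STM averages the current over the motion of the liquid, so we study the mean flux absorbed at lateral position $\boldsymbol\rho$ and its second moment:

$$j(\boldsymbol\rho,d)=\int dz\int d^3y\,\big\langle|t((\boldsymbol\rho,z),y)|^2\big\rangle,\qquad I(d)=\int j\,d^2\rho,\qquad M_2=\frac1I\int\rho^2j\,d^2\rho . \tag{3}$$

Thus $I=\langle T\rangle$ is the mean current per unit energy, in units of $e/\pi\hbar$. Below, $C$ and $c$ denote positive constants independent of $d$ and of the configuration, and $d$ exceeds a constant $d_0$. We write $|X|_{\rm rms}=\langle|X|^2\rangle^{1/2}$.

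We first bound the Green's functions. Let $A$ be $h$ with each electrode absent, present, or replaced by its real version. Let $A^\lambda$ be the operator in which all electrodes of $A$ are made real. Then, for some $\mu>0$,

$$|A^{-1}(x,y)|\le C\,\frac{e^{-\mu|x-y|}}{|x-y|}. \tag{4}$$

This follows from the argument of Combes and Thomas [17]. By (C) and the boundedness of the potentials,

$${\rm Re}\,[(1+i\lambda)(\psi,A\psi)]=(\psi,A^\lambda\psi)\ge c\,(\|\psi\|^2+\|\nabla\psi\|^2).$$

Conjugating $A$ by $e^F$, with $F$ bounded and $|\nabla F|\le\mu$, changes the left side by $O(\mu)$ times the last bracket. Hence $\|e^FA^{-1}e^{-F}\|\le C$ for small $\mu$. Now write $A=A_0+Y$ with $A_0=-\nabla^2+4\mu^2$, so that

$$A^{-1}=A_0^{-1}-A_0^{-1}YA_0^{-1}+A_0^{-1}YA^{-1}YA_0^{-1}.$$

Since $e^{\mu|x-y|}A_0^{-1}(x,y)$ is square integrable in $y$, Eq. (4) follows after a slight reduction of $\mu$. For $A=h$ the conjugated operator has real part $h-|\nabla F|^2$, so any $\mu<\kappa_0$ is allowed.

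We also use standard facts about Schrödinger equations with bounded potentials [18,19]. A solution in a unit ball obeys the interior estimate $|\psi|^2+|\nabla\psi|^2\le C\int|\psi|^2$ at the center. For real $A$, the Feynman–Kac formula and Harnack's inequality give

$$A^{-1}(x,y)\ge\frac{e^{-C|x-y|}}{4\pi|x-y|},\qquad |\nabla\ln A^{-1}(x,y)|\le C\quad\text{for }|x-y|\ge1. \tag{5}$$

Let $g=h^{-1}$. By (A), $|g(x,y)|_{\rm rms}=f(|x-y|)$ depends only on distance. For $r\ge2$ and $s\ge0$,

$$e^{-Cs}\le f(r+s)/f(r)\le Ce^{-\mu s}. \tag{6}$$

The lower bound, and the upper bound for $s\le2$, follow from (5). For $s>2$, take a smooth radial function $\chi$ that rises from 0 at radius $r$ to 1 at radius $r+1$. The function $h[\chi g(\cdot,0)]$ is supported in this shell, where (5) bounds it by $Cg(\cdot,0)$. Applying $g$ and using (4) gives, for $|x|=r+s$,

$$g(x,0)\le C\int_{\rm shell}e^{-\mu|x-y|}g(y,0)\,d^3y .$$

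Here $|x-y|\ge s-1$, so Minkowski's inequality yields (6) with a slightly smaller $\mu$. Again any $\mu<\kappa_0$ is allowed.

Finally, two uses of the resolvent identity show that if $A_2=A_1+D_L+D_R$, then

$$A_2^{-1}=\big[1-(A_1+D_R)^{-1}D_R\big]\,A_1^{-1}\,\big[1-D_LA_2^{-1}\big]. \tag{7}$$

In particular, with $G_{L,R}=(h+W_{L,R})^{-1}$,

$$G=(1-G_RW_R)\,g\,(1-W_LG). \tag{8}$$

## 3. Results

The results fall into two groups. The first concerns the flux distribution under assumptions (A)–(C). The second concerns rare cavities whose levels violate (C).

Let $\Phi(\rho,d)$ be the fraction of the mean current absorbed farther than $\rho$ from the tip axis.

**Theorem 1.** *Assume (A)–(C). For all $\rho\ge0$, with $r=\sqrt{d^2+\rho^2}$,*

$$\Big|\Phi(\rho,d)-\frac{I(r)}{I(d)}\Big|\le\frac{C}{\sqrt d}\,e^{-c(r-d)}. \tag{9}$$

*Consequently $cd\le M_2\le Cd$, and*

$$M_2(d)=\frac{2}{I(d)}\int_d^\infty rI(r)\,dr\;\big[1+O(d^{-1/2})\big]. \tag{10}$$

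The idea is that an off-axis point of one junction is the on-axis point of a slightly tilted junction with gap $r$. The liquid does not distinguish the two directions, so only the effect of tilting the electrodes has to be controlled.

*Proof. Step 1: the total current.* We show that

$$I(d)\ge c\,d\,f(d)^2. \tag{11}$$

Let $G^\lambda=(H^\lambda)^{-1}$, and let $1_L$ and $1_R$ be the indicator functions of $L$ and $R$. In each configuration,

$$\|1_Rg1_L\|_{\rm HS}\le C\|1_RG^\lambda1_L\|_{\rm HS}\le C'\|\sqrt{\varepsilon_R}\,G^\lambda\sqrt{\varepsilon_L}\|_{\rm HS}\le C''\sqrt T. \tag{12}$$

The first inequality is (7) with $A_1=H^\lambda$ and $A_2=h$, the outer factors being bounded operators. For the second, (5) and (B) bound $G^\lambda(x,y)^2$ on $R\times L$ by a constant times the integral of $\varepsilon_R(G^\lambda)^2\varepsilon_L$ over a neighborhood of $(x,y)$ of fixed size. The third is (7) with $A_1=H$ and $D_{L,R}=(\lambda+i)\varepsilon_{L,R}$, which expresses $\sqrt{\varepsilon_R}\,G^\lambda\sqrt{\varepsilon_L}$ as $t$ multiplied on both sides by bounded operators.

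Squaring and averaging (12) gives $I\ge c\int_R\int_Lf(|x-y|)^2$. Restrict $y$ to a fixed ball in $L$, and $x$ to $\rho\le\sqrt d$, $d\le z\le d+1$. There $|x-y|=d+O(1)$, so (6) gives (11).

*Step 2: the tilted junction.* Fix $x_0=(\boldsymbol\rho,d)$. Let $\hat n=x_0/r$, and let $\theta\le\rho/d$ be its angle with $\hat z$. Rotate the tip about the origin, and the substrate about $x_0$, through the angle $\theta$ that takes $\hat z$ to $\hat n$. Primes will denote the resulting junction. It is a rotated copy of the junction with gap $r$, and $x_0$ lies on its axis. By (A) and (B), its mean flux at $x_0$ is $j(0,r)$.

Suppose first that $\theta\le b$. On $L\cup L'$ both $y_z$ and $y\cdot\hat n$ are at most $a-3b|y|$. Hence $|x-y|\ge d-C$ whenever $y\in L\cup L'$ and $x$ is within a fixed distance of $R\cup R'$. For such pairs (6) gives $f(|x-y|)\le C\,\mathcal E(x,y)$, where

$$\mathcal E(x,y)=f(d)\,e^{-\mu(|x-y|-d)/2}.$$

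Convolution with the nonrandom bound (4), in either variable, increases $\mathcal E$ by at most a constant factor. Equation (8), Minkowski's inequality and the interior estimate therefore give

$$|G(x,y)|_{\rm rms}+|\nabla_xG(x,y)|_{\rm rms}\le C\,\mathcal E(x,y), \tag{13}$$

and the same bound for $G'$. Next,

$$G-G'=G'(W_R'-W_R)G+G'(W_L'-W_L)G.$$

In the first term we bound $G'$ by (4) and $G$ by (13). In the second we bound $G'$ by (13) and $G$ by (4). With the last condition in (B), this yields

$$|G(x,y)-G'(x,y)|_{\rm rms}\le C\theta\,(1+|x-x_0|+|y|)\,\mathcal E(x,y). \tag{14}$$

*Step 3: comparison of the fluxes.* The flux $j(\boldsymbol\rho,d)$ is an integral over the points $x_0+\zeta\hat z$ with $\zeta\ge-a$. The flux $j(0,r)$ is the corresponding primed integral over $x_0+\zeta\hat n$. The substrate absorbing potentials agree at corresponding points, which are joined by a segment in $R$ of length at most $\theta|\zeta|$.

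Let $x$ lie on this segment and $y\in L\cup L'$. Taking the scalar product of $x-y$ with $(1-b)\hat z+b\hat n$, a vector of length at most 1, gives

$$|x-y|-d\ge b(r-d)+\tfrac12|\zeta|+b|y|-3a. \tag{15}$$

We now change $G$ to $G'$ using (14), move $x$ along the segment using (13), and change $\varepsilon_L$ to $\varepsilon_L'$ using (B). Each change alters the averaged integrand by at most $C\theta(1+|\zeta|+|y|)$ times the maximum of $\mathcal E^2$ on the segment. By (15) the integrals over $\zeta$ and $y$ converge, and

$$|j(\boldsymbol\rho,d)-j(0,r)|\le C\,\frac\rho d\,f(d)^2e^{-\mu b(r-d)}. \tag{16}$$

For the unprimed junction alone, (13) and (15) hold at every angle. They give $j(\boldsymbol\rho,d)\le Cf(d)^2e^{-\mu b(r-d)}$, and in particular $j(0,r)\le Cf(r)^2$. With (6), these bounds prove (16) for $\theta>b$ as well. They also show that $I(d)\le Cd\,f(d)^2$.

*Step 4: integration.* Let $S(r)=2\pi\int_r^\infty j(0,s)\,s\,ds$. We integrate (16) over the exterior of the circle of radius $\rho$, using $\rho\,d\rho=r\,dr$ and $\rho^2=(r-d)(r+d)$. The result is

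$$|I(d)\Phi(\rho,d)-S(r)|\le C\sqrt d\,f(d)^2e^{-c(r-d)}.$$

The same inequality for gap $r$ and radius zero reads $|I(r)-S(r)|\le C\sqrt r\,f(r)^2$. Eliminating $S$ and using (6) and (11) gives (9).

Finally, $M_2=2\int_d^\infty\Phi\,r\,dr$, and the error in (9) contributes $O(\sqrt d)$ to this integral. Since $I(r)$ is comparable to $rf(r)^2$, Eq. (6) shows that $\int_d^\infty rI\,dr$ is comparable to $d\cdot I(d)$. This proves (10) and the bounds on $M_2$. ∎

Several consequences follow.

(a) *Resolution and apparent barrier.* If $I(d)$ is asymptotic to a constant times a power of $d$ times $e^{-2\kappa_{\rm app}d}$, then (10) gives $M_2\simeq d/\kappa_{\rm app}$. In terms of barrier heights $\phi=\kappa^2$,

$$\frac{\text{width in water}}{\text{width in vacuum}}\longrightarrow\Big(\frac{\phi_{\rm vac}}{\phi_{\rm app}}\Big)^{1/4}\le\Big(\frac{\phi_{\rm vac}}{\kappa_0^2}\Big)^{1/4}. \tag{17}$$

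The inequality holds because (6) is valid for every $\mu<\kappa_0$. Scattering by the liquid thus causes no broadening, to leading order, beyond that implied by the change in the apparent barrier.

The fourth root offers an explanation of the modest effect seen in Ref. 6. For an electron 2 eV below vacuum, and water levels that end about 1 eV below vacuum, the bound in (17) is $2^{1/4}\approx1.19$.

(b) *Finite bias.* Multiplied by $I(d)$, Eq. (9) can be integrated over energy. The theorem therefore holds for the total current whenever the assumptions hold uniformly across the bias window.

(c) *Surface flux.* Ref. 6 uses the normal flux on the substrate surface, which here is $J_z=4\int\varepsilon_L\,{\rm Im}(G^*\partial_zG)\,d^3y$. If $\varepsilon_R$ vanishes for $z<d$, this flux integrates to $T$. The interior estimate for the equation $H'(G-G')=(H'-H)G$ extends (14) to gradients at $x_0$. Hence (16), and with it the theorem, also holds for $\langle J_z\rangle$.

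We turn next to rare fluctuations. Following Refs. 14 and 15, we represent a cavity by a zero-range well. Adding $N$ wells at points $q_i$, with real parameters $\alpha_i$, replaces $t$ by $t+X$, where [20]

$$X=2\sum_{i,k}(\mathcal A^{-1})_{ik}\,\psi_R(q_i)\otimes\psi_L(q_k),\qquad \mathcal A_{ik}=\alpha_i\delta_{ik}-\Sigma_{ik}. \tag{18}$$

Here $\psi_{L,R}(q)=\sqrt{\varepsilon_{L,R}}\,G(\cdot,q)$ and $\Sigma_{ik}=G(q_i,q_k)$, with the singularity $1/4\pi|x-q_i|$ subtracted when $i=k$.

The $\alpha_i$ are independent, with a bounded, continuous, positive density $p$. The $q_i$ form a Poisson process of density $n$ in the region $\Omega$ of points outside $L\cup R$ with $|q|\le\Lambda d$, where $\Lambda\ge1$ is fixed. Their mean number is $\bar N=n|\Omega|\le Cnd^3$.

Put $u=\|\psi_L(q)\|$ and $v=\|\psi_R(q)\|$. The squares of these norms are proportional to the escape rates from a cavity at $q$ into the two electrodes. For one cavity, $\Sigma$ is bounded, by (4) and the resolvent identity. The relation $G-G^\dagger=2iG\varepsilon G^\dagger$ gives ${\rm Im}\,\Sigma=u^2+v^2$. Therefore

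$$\int p(\alpha)\,\|X\|^2_{\rm HS}\,d\alpha=4\pi\tilde p\,\frac{u^2v^2}{u^2+v^2},\qquad \tilde p=\frac1\pi\int\frac{p(\alpha)\,{\rm Im}\,\Sigma}{|\alpha-\Sigma|^2}\,d\alpha, \tag{19}$$

with $c\le\tilde p\le C$.

**Theorem 2.** *Fix any water configuration obeying (B) and (C), and let $T$ be its transmission. If $\Lambda$ is a sufficiently large constant and $\bar N\le1$, the transmission averaged over the cavities is at least $c\,n\sqrt T$.*

*Proof.* Let $\Psi=(\psi_L,\psi_R)=\sqrt\varepsilon\,G(\cdot,q)$, and define $\Psi^\lambda$ in the same way from $G^\lambda$. The resolvent identity gives $\Psi=B\Psi^\lambda$, where

$$B=1+(\lambda+i)\sqrt\varepsilon\,G\sqrt\varepsilon,\qquad B^{-1}=1-(\lambda+i)\sqrt\varepsilon\,G^\lambda\sqrt\varepsilon$$

are bounded and independent of $q$. By (5), there is a constant $\gamma$ such that $\|\nabla_q\Psi\|\le\gamma\|\Psi\|$ at distances greater than 1 from $L\cup R$. At smaller distances, (5) and (B) give $\|\Psi\|\ge c$. By (4),

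$$u\le Ce^{-\mu\,{\rm dist}(q,L)},\qquad v\le Ce^{-\mu\,{\rm dist}(q,R)}. \tag{20}$$

The angle $\vartheta=\arctan(v/u)$ is thus close to 0 within unit distance of $L$, and close to $\pi/2$ within unit distance of $R$. Elsewhere $|\nabla\vartheta|\le\gamma$.

Let $Z=\{\pi/6<\vartheta<\pi/3\}$, the zone where the two escape rates differ by less than a factor of 3. Let $\chi$ be 0 for $\vartheta\le\pi/6$, 1 for $\vartheta\ge\pi/3$, and linear in $\vartheta$ on $Z$. Since $\chi=0$ on $L$ and $\chi=1$ on $R$, the identity $[\chi,G]=G[H,\chi]G$ gives an exact analogue of Bardeen's formula [21]:

$$t=2\int_Z\nabla\chi\cdot(\nabla\psi_R\otimes\psi_L-\psi_R\otimes\nabla\psi_L)\,d^3q .$$

On $Z$ we have $|\nabla\chi|\le6\gamma/\pi$ and $u^2v^2\ge\frac3{16}(u^2+v^2)^2$. Taking norms,

$$\sqrt T\le\frac{12\gamma^2}{\pi}\int_Z(u^2+v^2)\,d^3q\le\frac{64\gamma^2}{\pi}\int_Z\frac{u^2v^2}{u^2+v^2}\,d^3q. \tag{21}$$

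The cone condition implies ${\rm dist}(q,L)+{\rm dist}(q,R)\ge c|q|-C$. The last integrand is at most $uv/2$, so by (20) the region $|q|>\Lambda d$ contributes at most $Ce^{-c\Lambda d}$. On the other hand, the last inequality in (12), together with (5), gives $\sqrt T\ge ce^{-Cd}$. For large $\Lambda$, the integral of (19) over $\Omega$ is therefore at least $c\sqrt T$.

Keep only the events $N=0$ and $N=1$, and use $\|t+X\|_{\rm HS}^2\ge\frac12\|X\|_{\rm HS}^2-T$. The mean transmission is then at least $e^{-\bar N}[(1-\bar N)T+cn\sqrt T]$. ∎

This proof uses only the boundedness of the potential, the conditions on $\varepsilon_{L,R}$, and $H^\lambda\ge\Delta$. It therefore also applies with long-range bias and image potentials. Since $T$ is exponentially small in $d$, an exponentially small density $n\gg\sqrt T$ suffices to dominate the current.

To find where the resonant current lands, we take a uniform background $U=\kappa^2$ and nonrandom electrodes. Then $f(r)=e^{-\kappa r}/4\pi r$. An isolated cavity with $\alpha<0$ has a level at energy $\kappa^2-(4\pi\alpha)^2$. The density of levels per unit volume and energy, at the electron's energy, is thus

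$$\nu=\frac{n\,p(-\kappa/4\pi)}{8\pi\kappa}.$$

Write $\mathcal N_m(\boldsymbol\rho)=(\pi m)^{-1}e^{-\rho^2/m}$ for the normalized Gaussian with second moment $m$.

**Theorem 3.** *For this background, assume (B) and (C), and let $d\to\infty$ with $n=O(d^{-12})$. Let $T_0$ be the transmission without cavities, and put*

$$T_1=2\sqrt2\,\pi^3\,\frac\nu\kappa\,\sqrt{T_0}. \tag{22}$$

*Then the flux averaged over the cavities satisfies*

$$\int\Big(1+\frac{\rho^2}d\Big)\big|\,j-T_0\,\mathcal N_{d/\kappa}-T_1\,\mathcal N_{3d/2\kappa}\big|\,d^2\rho=o(T_0+T_1). \tag{23}$$

*In particular $I\simeq T_0+T_1$, and*

$$M_2=\frac d\kappa\Big[1+\frac{T_1}{2(T_0+T_1)}+o(1)\Big]. \tag{24}$$

*Proof. Step 1: bounds without cavities.* Direct integration gives $\|1_Lg(\cdot,q)\|\le Ce^{-\kappa\,{\rm dist}(q,L)}$, and likewise for $R$. With (8) it also gives $\|1_RG1_L\|\le Ce^{-\kappa d}$. From $G=G_R-GW_LG_R$ we obtain, in norm,

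$$1_RG(\cdot,q)=1_R(1-G_RW_R)\,g(\cdot,q)+O(e^{-\kappa d}), \tag{25}$$

and the same holds with $L$ and $R$ interchanged. Put $\bar z=\max(q_z,0)$. Equation (25) and $G=g-g(W_L+W_R)G$ then give, for points of $\Omega$ and $i\ne k$,

$$u\le Ce^{-\kappa\bar z},\qquad v\le Ce^{-\kappa(d-\bar z)},\qquad|\Sigma_{ik}|\le C\big(1+|q_i-q_k|^{-1}\big)e^{-\kappa|\bar z_i-\bar z_k|}. \tag{26}$$

Let $P_m$ denote restriction to the annulus $m\le\rho<m+1$. By (4),

$$\|P_m\psi_R(q)\|\le Ce^{-\mu(m-\Lambda d)}. \tag{27}$$

Thus the region $\rho>\Lambda'd$ is negligible for a large constant $\Lambda'$. Inside that radius, the weight in (23) costs at most a factor $Cd$.

*Step 2: limits without cavities.* Define the $d$-independent numbers

$$a_L=\int\varepsilon_L\big|(1-G_LW_L)e^{\kappa z}\big|^2d^3y,\qquad a_R=\int\varepsilon_R\big|(1-G_RW_R)e^{-\kappa(z-d)}\big|^2dz .$$

For $x=(\sqrt d\,\boldsymbol\sigma,d)+\xi$, with $\boldsymbol\sigma$, $\xi$ and $y$ fixed,

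$$g(x,y)/f(d)\to e^{-\kappa\sigma^2/2}\,e^{-\kappa\xi_z}\,e^{\kappa y_z}.$$

Insert this in (8). In the last factor of (8), $1_LG1_L$ may be replaced by $1_LG_L1_L$ with an exponentially small error in norm. The function $\mathcal E$ and Eq. (15) supply an integrable majorant. By dominated convergence, the flux without cavities is $T_0\mathcal N_{d/\kappa}$, up to $o(T_0)$ in the norm of (23), with

$$T_0\simeq\frac{a_La_R}{4\pi\kappa d}\,e^{-2\kappa d}. \tag{28}$$

Equation (11) shows that $a_La_R>0$.

Now let $q=(\boldsymbol\rho_q,\,d/2+w)$ lie in the window $|w|\le d^{1/4}$, $\rho_q\le d^{3/5}$. There $|q|=d/2+w+\rho_q^2/d+o(1)$. The same limit argument applied to (25) gives, uniformly in the window,

$$u^2\simeq\frac{a_L}{4\pi^2d^2}\,e^{-\kappa d-2\kappa w-2\kappa\rho_q^2/d},\qquad v^2\simeq\frac{a_R}{8\pi\kappa d}\,e^{-\kappa d+2\kappa w}. \tag{29}$$

It also shows that the normalized lateral profile of $|\psi_R(q)|^2$ approaches $\mathcal N_{d/2\kappa}(\boldsymbol\rho-\boldsymbol\rho_q)$, in the norm of (23) centered at $\boldsymbol\rho_q$. In the window $\Sigma\to-\kappa/4\pi$, so $\tilde p\to p(-\kappa/4\pi)$.

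*Step 3: one cavity.* Positions outside the window are negligible. If $|w|>d^{1/4}$, Eq. (26) gives $\min(u^2,v^2)\le Ce^{-\kappa d-2\kappa d^{1/4}}$. If $|w|\le d^{1/4}$ and $\rho_q>d^{3/5}$, the scalar product used in (15) gives

$${\rm dist}(q,L)\ge q_z+b(|q|-q_z)-a\ge q_z+cd^{1/5},$$

and (25) yields $uv\le Ce^{-\kappa d-cd^{1/5}}$. In either case (19) is smaller than $\sqrt{T_0}$ by more than any power of $d$.

We may therefore use (29) and extend the integration to all $w$ and $\boldsymbol\rho_q$. For positive $P$ and $Q$,

$$\int\frac{dw}{e^{2\kappa w}/P+e^{-2\kappa w}/Q}=\frac{\pi\sqrt{PQ}}{4\kappa}.$$

Together with (28), this gives for the expressions (29)

$$\int\frac{u^2v^2}{u^2+v^2}\,dw\simeq\frac{\pi\sqrt{T_0}}{8\sqrt2\,\kappa^2}\;\mathcal N_{d/\kappa}(\boldsymbol\rho_q). \tag{30}$$

By (19), this is to be multiplied by $4\pi n\tilde p\,e^{-\bar N}\simeq32\pi^2\kappa\nu$, which gives the total weight $T_1$. The profile on the substrate is the convolution $\mathcal N_{d/\kappa}*\mathcal N_{d/2\kappa}=\mathcal N_{3d/2\kappa}$.

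*Step 4: two or more cavities.* These events are rare, but their transmission can be of order one, so they need a separate bound. We use fractional moments [22,23].

With or without cavities, the wave $\psi$ produced by a source $\sqrt{\varepsilon_L}\,\varphi$ obeys current conservation, which implies

$$\|\sqrt{\varepsilon_L}\psi\|^2+\|\sqrt{\varepsilon_R}\psi\|^2\le\|\varphi\|\,\|\sqrt{\varepsilon_L}\psi\|.$$

Hence $t$ and $t+X$ have operator norm at most 1, and $\|X\|\le2$. Since $X$ has rank at most $N$, we have for $s=1-1/d$

$$\|P_mX\|_{\rm HS}^2\le4N\|P_mX\|^s. \tag{31}$$

Repeated use of the Schur complement gives the self-avoiding expansion [23]

$$(\mathcal A^{-1})_{ik}=\sum D_1\Sigma_{i_1i_2}D_2\cdots\Sigma_{i_{l-1}i_l}D_l .$$

The sum runs over sequences of distinct indices from $i_1=i$ to $i_l=k$. The factor $D_r$ is the $(i_r,i_r)$ element of the inverse of the matrix obtained from $\mathcal A$ by deleting rows and columns $i_1,\dots,i_{r-1}$. All these inverses exist with probability one.

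Each $D_r$ has the form $(\alpha_{i_r}-\eta_r)^{-1}$, with $\eta_r$ independent of $\alpha_{i_1},\dots,\alpha_{i_r}$. For every complex $\eta$,

$$\int p(\alpha)\,|\alpha-\eta|^{-s}d\alpha\le\frac{C}{1-s}=Cd.$$

Integrating over $\alpha_{i_1},\alpha_{i_2},\dots$ in that order bounds the mean of $\prod_r|D_r|^s$ by $(Cd)^l$.

Along any sequence the exponentials in (26) multiply to at most $e^{-\kappa d}$, and $e^{-s\kappa d}\le Ce^{-\kappa d}$. The factors $1+|q_i-q_k|^{-1}$ average over positions to at most $C^l$. By (27), the weighted sum over annuli costs at most $Cd^3$.

There are $N!/(N-l)!$ sequences of length $l$, and $|\sum x_i|^s\le\sum|x_i|^s$. By (18) and (31), the weighted contribution of $|X|^2$ from $N\ge2$ is at most

$$Cd^3e^{-\kappa d}\sum_{N\ge2}\frac{e^{-\bar N}\bar N^N}{N!}\,N\sum_{l=1}^N\frac{N!\,(Cd)^l}{(N-l)!}\le C'd^3(\bar Nd)^2e^{-\kappa d},$$

where we used $\bar Nd\to0$. This is $O(n^2d^{11}e^{-\kappa d})$. Since $T_1$ is of order $nd^{-1/2}e^{-\kappa d}$, it is $o(T_1)$.

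*Step 5: interference.* The cross term between $t$ and $X$ vanishes unless $N\ge1$, which has probability at most $\bar N$. By the Schwarz inequality, its weighted integral is $O(\sqrt{\bar NT_0T_1})=o(T_0+T_1)$. This completes the proof of (23), and (24) follows. ∎

Three features of this result deserve comment.

(a) The shape of the tip and the structure of both interfaces enter (22) only through $T_0$.

(b) When $T_1\gg T_0$, the current decays as $e^{-\kappa d}$, so the apparent barrier is one quarter of the true one. The relation $M_2\simeq d/\kappa_{\rm app}$ would then predict $2d/\kappa$, whereas the true value is $3d/2\kappa$. For $\rho^2=O(d)$, Eq. (9) is replaced by

$$\Phi(\rho,d)\simeq\big[I(r)/I(d)\big]^{4/3}. \tag{32}$$

The law of Theorem 1 therefore fails in the presence of resonances, even though their statistics are isotropic. The exponent, 1 or 4/3, distinguishes the two mechanisms.

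(c) With probability tending to one, a sampled configuration contains no cavity. A sample of fixed size then gives $T_0$ and $M_2\simeq d/\kappa$, even when the mean current is almost entirely resonant.

For a rough sense of scale, one may extrapolate (22) beyond its proved range to the junction of Ref. 6. A current of 0.1 nA at 0.5 V corresponds to $T_0\approx2.6\times10^{-6}$. For a 2 eV barrier, $T_1$ equals $T_0$ at about one level per eV per $10^4$ water molecules.

## 4. Summary and conclusions

The numerical observation of Ref. 6 on resolution in deep tunneling has been replaced by a law for the full ensemble. The radial distribution of the mean current is determined by the current–distance curve. For exponential decay, water changes the width by the factor $(\phi_{\rm vac}/\phi_{\rm app})^{1/4}$, whatever its microscopic structure.

Rare cavities behave differently. In any deep tunneling background they produce a mean transmission at least proportional to the square root of the direct one. In a uniform background this current lands in a Gaussian spot that is wider than the direct spot by $\sqrt{3/2}$.

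The results have definite limits. They are large-distance statements whose error constants have not been evaluated, so their accuracy at two to four monolayers is not established, and they supply no new absolute currents for a specific water potential. Theorem 1 treats the interfacial water as a local modification of the bulk configuration and assumes image and bias potentials of finite range. Theorem 3 assumes a uniform background and dilute cavities; its exponent 12 has not been optimized. The width of the flux when resonances are dense, and the effect of inelastic scattering on the factor 3/2, remain open.
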